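\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathfrak X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Weakly null sequences and biorthogonal systems]
{Weakly null sequences \\ and fundamental total biorthogonal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B15, 46B20, 46B25}

\begin{abstract}
Every normalized weakly null sequence in the dual of a separable Banach
space has a subsequence which, after a norm null perturbation, is the
sequence of functionals of a $(2+\e)$-bounded fundamental norming
biorthogonal system. This gives a short common proof, with better
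constants, of the Dilworth--Girardi--Johnson characterizations of the
spaces that contain $\ell_1$ and of the spaces whose dual fails the
Schur property.
\end{abstract}

\maketitle

\section{INTRODUCTION}

A separable Banach space may have no Schauder basis, but it always has a
fundamental total biorthogonal system (Markushevich~\cite{M}). Ovsepian
and Pe\l czy\'nski~\cite{OP} made the system bounded, and
Pe\l czy\'nski~\cite{P} brought the bound down to $1+\e$. It is natural
to ask how much of the geometry of the space can be read from the systems
it carries. Dilworth, Girardi and Johnson~\cite{DGJ} gave two answers. A
separable space has a bounded fundamental total system with
semi-normalized weakly null functionals exactly when its dual fails the
Schur property. It has one whose functionals also extend to a weakly null
sequence on every superspace exactly when it contains $\ell_1$.

In~\cite{DGJ} these theorems come from two separate constructions. Both
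use the Haar matrices of~\cite{OP}, as does the later work of
Coco~\cite{C} on the Dunford--Pettis property and on copies of $c_0$. The
second construction also uses copies of $L_1$ in the dual, the
Dvoretzky--Milman theorem and local reflexivity. Haar matrices move the
functionals far from those one started with, and these further tools
help to keep the mixed functionals extendable.

Here the functionals hardly move. Theorem~\ref{t:main} builds the system
around a subsequence of any given normalized weakly null sequence in the
dual, so weak nullity and extendability are simply inherited. Its proof
needs only a Neumann series, Mazur's theorem and the explicit
formula~\eqref{eq:block}. Both characterizations follow at once, as
Theorems~\ref{t:schur} and~\ref{t:ell}. The bounds $2(1+\sqrt2)^2+\e$ and
$1+\sqrt2+\e$ of~\cite{DGJ} both become $2+\e$, and in the $\ell_1$ case
the norming constant $2+\e$ becomes $1$. Section~\ref{S:bound} shows that
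the constant $2$ in Theorem~\ref{t:main} is optimal.

Several ingredients are borrowed. The plan of adjoining one uncontrolled
pair by Markushevich's Gram--Schmidt step, and then diluting it among many
controlled pairs, is that of~\cite{OP} and~\cite{DGJ}. Capturing a vector
by adding small multiples of it to many others goes back to
Singer~\cite{S} and to Davis and Johnson~\cite{DJ}. The use of Rademacher
functions in Lemma~\ref{l:rad} is taken from~\cite{DGJ}, where it is
traced to Hagler and Johnson~\cite{HJ}, and the easy converse
implications are proved as in~\cite{DGJ}. What is new, as far as we know,
is the replacement of the Haar matrix by~\eqref{eq:block}, and the
resulting Theorem~\ref{t:main}.

\section{NOTATION and TERMINOLOGY}

The letters $\X$ and $\Y$ stand for infinite-dimensional real Banach
spaces, and operators are bounded and linear. We write $B(\X)$ for the
closed unit ball, $[\,\cdot\,]$ for the closed linear span and $d$ for
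distance. A subspace $\Z$ of $\X^*$ \emph{norms} $\X$ if
$\|x\|=\sup\{f(x): f\in\Z,\ \|f\|\leq1\}$ for every $x\in\X$. A space has
the \emph{Schur property} if it contains no normalized weakly null
sequence.

Call a sequence $\{f_n\}$ in $\X^*$ \emph{stably weakly null} if for
every isomorphic embedding $T\colon\X\to\Y$ there is a weakly null
sequence $\{y_n^*\}$ in $\Y^*$ with $T^*y_n^*=f_n$. Taking $T$ to be the
identity shows that such a sequence is weakly null.

A system $\{x_n,x_n^*\}$ in $\X\times\X^*$ is \emph{biorthogonal} if
$x_m^*(x_n)=\delta_{mn}$. A biorthogonal system is
\begin{enumerate}
\item \emph{$M$-bounded} if both sequences are bounded and
$\|x_n\|\,\|x_n^*\|\leq M$ for all $n$, and \emph{bounded} if this holds
for some $M$;
\item \emph{fundamental} if $[x_n]=\X$;
\item \emph{total} if only $0$ is annihilated by every $x_n^*$, which is
the case when $[x_n^*]$ norms $\X$;
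\item a \emph{$wc_0^*$-system} if $\inf_n\|x_n^*\|>0$ and $\{x_n^*\}$ is
weakly null;
\item \emph{$wc_0^*$-stable} if $\inf_n\|x_n^*\|>0$ and $\{x_n^*\}$ is
stably weakly null.
\end{enumerate}
In~\cite{DGJ} the liftings in (5) are required to be semi-normalized.
This is automatic, since weakly null sequences are bounded and
$\|y_n^*\|\geq\|x_n^*\|/\|T\|$.

\begin{remark}\label{r:perm}
A stably weakly null sequence remains so if one passes to a subsequence,
multiplies it by a bounded sequence of scalars, or adds a norm null
sequence $\{h_n\}$. For the last assertion, the Hahn--Banach theorem lifts
$h_n$ to a functional on $\Y$ of norm at most $\|T^{-1}\|\,\|h_n\|$,
where $T^{-1}$ is defined on $T\X$.
\end{remark}

Three classical results will be quoted (see~\cite{AK}), all for
Theorem~\ref{t:ell} only.
\begin{enumerate}
\item[(F1)] $L_\infty=L_\infty[0,1]$ is injective: an operator from a
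subspace of a Banach space into $L_\infty$ extends to the whole space.
\item[(F2)] $C(K)$ has the Dunford--Pettis property: $\mu_n(h_n)\to0$
whenever $\{h_n\}$ and $\{\mu_n\}$ are weakly null in $C(K)$ and $C(K)^*$
respectively.
\item[(F3)] Rosenthal's theorem~\cite{R}: if $\ell_1$ does not embed in
$\X$, then every bounded sequence in $\X$ has a weakly Cauchy
subsequence.
\end{enumerate}

\section{$WC_0^*$ AND $WC_0^*$-STABLE SYSTEMS}

The following are Theorems~1 and~2 of~\cite{DGJ}, with improved constants
in~(c).

\begin{theorem}\label{t:schur}
Conditions {\rm(a)} and {\rm(b)} below are equivalent, and for separable
$\X$ they are equivalent to {\rm(c)}.
\begin{enumerate}
\item[\rm(a)] $\X^*$ does not have the Schur property.
\item[\rm(b)] $\X$ has a bounded $wc_0^*$-system.
\item[\rm(c)] $\X$ has a bounded fundamental total $wc_0^*$-system.
\end{enumerate}
Given $\e>0$, the system in {\rm(b)} may be chosen $(1+\e)$-bounded, and
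the system in {\rm(c)} may be chosen $(2+\e)$-bounded with $[x_n^*]$
norming $\X$.
\end{theorem}

\begin{theorem}\label{t:ell}
Conditions {\rm(a)} and {\rm(b)} below are equivalent, and for separable
$\X$ they are equivalent to {\rm(c)}.
\begin{enumerate}
\item[\rm(a)] $\X$ contains an isomorphic copy of $\ell_1$.
\item[\rm(b)] $\X$ has a bounded $wc_0^*$-stable system.
\item[\rm(c)] $\X$ has a bounded fundamental total $wc_0^*$-stable
system.
\end{enumerate}
Given $\e>0$, the system in {\rm(b)} may be chosen $(1+\e)$-bounded, and
the system in {\rm(c)} may be chosen $(2+\e)$-bounded with $[x_n^*]$
norming $\X$.
\end{theorem}

In both theorems (c) trivially implies (b). This section proves the
equivalence of (a) and (b), and the next one proves that (a) implies (c).

\begin{proof}[Proof that {\rm(b)} implies {\rm(a)} in both theorems]
For Theorem~\ref{t:schur}, normalize the functionals. For
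Theorem~\ref{t:ell}, let $\{x_n,x_n^*\}$ be a bounded $wc_0^*$-stable
system. Take an isometric embedding $T\colon\X\to C(K)$, where $K$ is
$B(\X^*)$ with the weak$^*$ topology, and a weakly null sequence
$\{\mu_n\}$ in $C(K)^*$ with $T^*\mu_n=x_n^*$. If $\ell_1$ does not embed
in $\X$, then (F3) gives a weakly Cauchy subsequence $\{x_{n_k}\}$. The
functions $h_k=T(x_{n_k}-x_{n_{k+1}})$ are then weakly null, while
$\mu_{n_k}(h_k)=1$. This contradicts (F2).
\end{proof}

The next lemma is the only place where the construction uses a copy of
$\ell_1$ in $\X$.

\begin{lemma}\label{l:rad}
If $\ell_1$ embeds in $\X$, then $\X^*$ contains a normalized stably
weakly null sequence.
\end{lemma}

\begin{proof}
First observe that if $R\colon\X\to L_\infty$ is an operator and
$\{h_n\}$ is weakly null in $L_1$, then the functionals
\begin{equation}\label{eq:lift}
f_n(x)=\int_0^1 h_n\,Rx
\end{equation}
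are stably weakly null. Indeed, given an isomorphic embedding
$T\colon\X\to\Y$, (F1) provides $R_1\colon\Y\to L_\infty$ with $R_1T=R$.
Viewing $L_1$ inside $L_\infty^*$, the sequence $\{R_1^*h_n\}$ is weakly
null in $\Y^*$, and $T^*R_1^*h_n=f_n$.

Now let $\{b_n\}$ in $\X$ be equivalent to the unit vector basis of
$\ell_1$, and let $h_n$ be the $n$th Rademacher function. Being
orthonormal, $\{h_n\}$ is weakly null in $L_2$, and hence in $L_1$. The
operator from $[b_n]$ to $L_\infty$ that sends $b_n$ to $h_n$ extends by
(F1) to an operator $R$ on $\X$. The functionals~\eqref{eq:lift} satisfy
$f_n(b_n)=1$, so $\inf_n\|f_n\|>0$. By Remark~\ref{r:perm} they may be
normalized.
\end{proof}

The following selection lemma does the work of Facts~5--7
of~\cite{DGJ}. It will be used again in Section~\ref{S:main}.

\begin{lemma}\label{l:select}
Let $\{f_n\}$ be weakly null in $\X^*$, let $\{y_n\}$ be bounded in $\X$
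with $f_n(y_n)\to1$, and let $\delta>0$. Then there are an infinite set
$I\subset\N$ and vectors $v_n\in[y_k]_{k\in\N}$ such that
\[
f_l(v_n)=\delta_{ln}\quad\text{and}\quad\|v_n-y_n\|\leq\delta
\qquad(l,n\in I).
\]
\end{lemma}

\begin{proof}
Let $M=\sup_n\|y_n\|$ and fix $\eta\in(0,1)$ with
$M\eta/(1-\eta)\leq\delta$. After a diagonal argument,
$c_l=\lim_nf_l(y_n)$ exists for every $l$. If $y^{**}\in\X^{**}$ is a
weak$^*$ cluster point of $\{y_n\}$, then $c_l=y^{**}(f_l)$, so
$c_l\to0$. Choose $n_1<n_2<\cdots$ inductively so that
\[
|c_{n_j}|<\eta2^{-j}\quad\text{and}\quad
|f_{n_j}(y_{n_k})-\delta_{jk}|<\eta2^{-j}\qquad(j,k\in\N).
\]
At the $k$th stage every large $n$ will serve as $n_k$, because
$c_n\to0$, $f_n(y_n)\to1$, and for $j<k$ we have $f_n(y_{n_j})\to0$ and
$f_{n_j}(y_n)\to c_{n_j}$.

Let $\{e_k\}$ be the unit vector basis of $\ell_1$, and define
$U\colon\ell_1\to\X$ by $Ue_k=y_{n_k}$. Summing over each column shows
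that the matrix $(f_{n_j}(y_{n_k}))_{j,k}$ defines an operator $G$ on
$\ell_1$ with $\|G-\mathrm{Id}\|\leq\eta$. Thus $G$ is invertible and
$\|G^{-1}-\mathrm{Id}\|\leq\eta/(1-\eta)$. Put $v_{n_k}=UG^{-1}e_k$.
Since $f_{n_j}(U\alpha)$ is the $j$th coordinate of $G\alpha$ for every
$\alpha\in\ell_1$, we have $f_{n_j}(v_{n_k})=\delta_{jk}$. Finally,
$\|v_{n_k}-y_{n_k}\|\leq M\eta/(1-\eta)\leq\delta$.
\end{proof}

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)} in both theorems]
Take a normalized sequence $\{f_n\}$ in $\X^*$ that is weakly null (for
Theorem~\ref{t:schur}) or stably weakly null (for Theorem~\ref{t:ell}, by
Lemma~\ref{l:rad}). Choose $y_n\in B(\X)$ with $f_n(y_n)\to1$ and apply
Lemma~\ref{l:select} with $\delta=\e$. The system $\{v_n,f_n\}_{n\in I}$
is $(1+\e)$-bounded and of the required type.
\end{proof}

\section{CONSTRUCTING THE SYSTEMS BY SMALL PERTURBATIONS}\label{S:main}

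\begin{theorem}\label{t:main}
Let $\{f_n\}$ be a normalized weakly null sequence in a closed subspace
$\Z$ of $\X^*$. Let $A\subset\X$ and $B\subset\Z$ be countable, and let
$\e>0$. Then there are a biorthogonal system $\{x_n,x_n^*\}$ in
$\X\times\Z$ and integers $k_1<k_2<\cdots$ such that
\begin{enumerate}
\item[\rm(i)] $\|x_n\|\leq2+\e$ for all $n$;
\item[\rm(ii)] $\|x_n^*-f_{k_n}\|\leq\e$ for all $n$, and
$\|x_n^*-f_{k_n}\|\to0$;
\item[\rm(iii)] $A\subset[x_n]$ and $B\subset[x_n^*]$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof that {\rm(a)} implies {\rm(c)} in both theorems]
Take $\{f_n\}$ as in the proof that (a) implies (b). Apply
Theorem~\ref{t:main} with $\Z=\X^*$, with $A$ dense in $\X$, and with $B$
containing a norm one functional that attains its norm at $a$, for each
$a\in A$. By (iii) the system is fundamental and $[x_n^*]$ norms $\X$. By
(ii) and Remark~\ref{r:perm} it is a $wc_0^*$-system, and it is
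$wc_0^*$-stable if $\{f_n\}$ is stably weakly null. It is
$(2+\e)(1+\e)$-bounded, and $\e$ is arbitrary.
\end{proof}

The system in Theorem~\ref{t:main} is built one finite block at a time,
by means of the next lemma.

\begin{lemma}\label{l:block}
Let $\{f_n\}$ and $\Z$ be as in Theorem~\ref{t:main}, and let $a\in\X$,
$b\in\Z$ and $\delta>0$. Every biorthogonal system
$\{x_i,x_i^*\}_{i\leq m}$ in $\X\times\Z$, where $m\geq0$, can be enlarged
to a biorthogonal system in $\X\times\Z$ by adjoining pairs
$\{w_n,w_n^*\}_{n\in J}$, with $J\subset\N$ finite and nonempty, so that
\begin{enumerate}
\item[\rm(1)] $\|w_n\|\leq2+4\delta$ and $\|w_n^*-f_n\|\leq3\delta$ for
$n\in J$;
\item[\rm(2)] $a$ is within $\delta$ of the span of the vectors of the
enlarged system, and $b$ is within $\delta$ of the span of its
functionals.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: one uncontrolled pair.}
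Let $P_0x=\sum_{i\leq m}x_i^*(x)x_i$. The bilinear form
\[
\beta(x,f)=f(x-P_0x)=(f-P_0^*f)(x-P_0x)
\]
is not identically zero on $\X\times\Z$, because $\Z$ is
infinite-dimensional and $P_0^*$ has finite rank. If $\beta(a',b')\neq0$,
then $\beta(a+ta',b+tb')$ is a nonzero polynomial in $t$. So, after moving
$a$ and $b$ by at most $\delta$, we may assume that $\beta(a,b)\neq0$.
Choose multiples $z$ of $a-P_0a$ and $z^*$ of $b-P_0^*b$ with
\[
z^*(z)=1\quad\text{and}\quad\|z^*\|=\delta .
\]
For (2) it now suffices to have $z\in[w_n]_{n\in J}$ and
$z^*\in[w_n^*]_{n\in J}$. The pair $\{z,z^*\}$ enlarges the given system
biorthogonally, so $Px=P_0x+z^*(x)z$ is a projection. The range of $P^*$
lies in $\Z$.

\smallskip
\emph{Step 2: many controlled pairs.}
Choose $u_n\in B(\X)$ with $f_n(u_n)\to1$. Since $P$ has finite rank,
$\|P^*f_n\|\to0$ and $\{Pu_n\}$ has a convergent subsequence. Restricting
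to an infinite set of indices, we may assume that $\|P^*f_n\|\leq\delta$
and $\|Pu_n-Pu_l\|\leq\delta$ for all $l,n$. The vectors $y_n=u_n-Pu_n$
are bounded, lie in $\ker P$, and satisfy $f_n(y_n)\to1$ and
$\|y_n-y_l\|\leq2+\delta$. Apply Lemma~\ref{l:select} to get $I$ and
$v_n\in\ker P$, and put $g_n=f_n-P^*f_n\in\Z\cap\ker P^*$. Then
$\{g_n\}_{n\in I}$ is weakly null, $\{v_n\}_{n\in I}$ is bounded, and
\begin{equation}\label{eq:good}
g_l(v_n)=\delta_{ln},\qquad\|v_n-v_l\|\leq2+3\delta,\qquad
\|g_n-f_n\|\leq\delta\qquad(l,n\in I).
\end{equation}
Moreover, $z^*$ and the $x_i^*$ vanish on every $v_n$, and every $g_n$
vanishes on $z$ and the $x_i$.

\smallskip
\emph{Step 3: mixing.}
By Mazur's theorem there are convex combinations
$g=\sum_{n\in J}\lambda_ng_n$, with $J\subset I$ finite, of arbitrarily
small norm. Since $\lambda_n=g(v_n)$ and $\{v_n\}$ is bounded, we can fix
one with
\begin{equation}\label{eq:small}
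\|g\|\leq\delta\quad\text{and}\quad\lambda_n\|z\|\leq\delta
\qquad(n\in J).
\end{equation}
Let $v=|J|^{-1}\sum_{n\in J}v_n$, and for $n\in J$ define
\begin{equation}\label{eq:block}
w_n=v_n-v+\lambda_nz,\qquad w_n^*=g_n-g+z^* .
\end{equation}
Then $w_n^*\in\Z$ and $x_i^*(w_n)=w_n^*(x_i)=0$. Since
$g_l(v)=g(v)=|J|^{-1}$ for $l\in J$,
\[
w_l^*(w_n)=(g_l-g)(v_n)-(g_l-g)(v)+\lambda_n
=(\delta_{ln}-\lambda_n)-0+\lambda_n=\delta_{ln}.
\]
Thus the enlarged system is biorthogonal. By \eqref{eq:good} and
\eqref{eq:small},
\begin{align*}
\|w_n\|&\leq\max_{l\in J}\|v_n-v_l\|+\lambda_n\|z\|\leq2+4\delta,\\
\|w_n^*-f_n\|&\leq\|g_n-f_n\|+\|g\|+\|z^*\|\leq3\delta,
\end{align*}
which is (1). Finally, (2) holds because
\[
\sum_{n\in J}w_n=z\qquad\text{and}\qquad
\sum_{n\in J}\lambda_nw_n^*=z^* .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
List $A\cup\{0\}$ as $\{a_j\}$ and $B\cup\{0\}$ as $\{b_j\}$, repeating
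each element infinitely often. Start from the empty system. At stage $j$,
apply Lemma~\ref{l:block} to $a_j$, $b_j$, $\delta=\e/(4j)$ and the tail
of $\{f_n\}$ beyond all indices used so far. Enumerate the resulting pairs
in the order of their indices $k_1<k_2<\cdots$. Then (1) gives (i) and
(ii). By (2), both $d(a_j,[x_n])$ and $d(b_j,[x_n^*])$ are at most
$\e/(4j)$. As each element recurs infinitely often, (iii) follows.
\end{proof}

This completes the proofs of Theorems~\ref{t:schur} and~\ref{t:ell}.

\section{THE BOUND OF THE SYSTEMS}\label{S:bound}

\begin{remark}
The constant $2$ in Theorem~\ref{t:main} cannot be lowered. Let
$\X=\ell_1$, let $\{f_n\}$ be the unit vectors of $\Z=\ell_\infty$, and
let $B$ contain $b=(1,1,\dots)$. Suppose that $\{x_n,x_n^*\}$ is
biorthogonal with $\{x_n\}$ bounded, and that (ii) and (iii) hold. Then
$f_{k_n}(x_n)\to1$, while $b(x_n)\to0$ because $b\in[x_n^*]$. Since
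$\|2f_{k_n}-b\|_\infty=1$,
\[
\|x_n\|\geq(2f_{k_n}-b)(x_n)\longrightarrow2 .
\]
This example does not decide whether $2+\e$ can be replaced by $1+\e$ in
part (c) of Theorems~\ref{t:schur} and~\ref{t:ell}, where the sequence
$\{f_n\}$ is not prescribed.
\end{remark}

\begin{remark}
Theorem~\ref{t:main} also contains the two finer construction theorems
of~\cite{DGJ}, with the bound $2+\e$ in each. Their Theorem~12, which
prescribes countable subsets of $[x_n]$ and $[x_n^*]$, is the case
$\Z=\X^*$. In their Theorem~15 one is also given subspaces
$\Z_2\subset\Z_1\subset\X^*$, isomorphic to $\ell_2$ and $L_1$
respectively, with $B\subset\Z_1$. The system must be $wc_0^*$-stable,
with functionals in $\Z_1$ and within a prescribed distance of $\Z_2$.
Take $\Z=\Z_1$ and a normalized weakly null sequence $\{f_n\}$ in $\Z_2$.
If $j\colon L_1\to\X^*$ is an isomorphism onto $\Z_1$, then $f_n$ has the
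form~\eqref{eq:lift} with $h_n=j^{-1}f_n$ and $R=j^*|_\X$. Hence
$\{f_n\}$ is stably weakly null, and Theorem~\ref{t:main} with small $\e$
gives the required system. In that setting the bound cannot be brought
below $1.02$, by~\cite[Section~5]{DGJ}; we do not reprove this lower
estimate.
\end{remark}

\end{document}
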